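\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}
\newcommand{\Prob}[1]{\Pr\left\{#1\right\}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\RF}{\mathrm{RF}}
\newcommand{\e}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\bp}{\bar\psi}

\title{Hamilton cycles in weighted Erd\H{o}s--R\'enyi hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $k\ge3$, and let each $k$-subset $e$ of $[n]$ arrive at an independent exponential time with its own rate $R(e)$. Suppose that $R$ has bounded degrees and polynomially small codegrees, and dominates an almost regular weighting whose normalised second eigenvalue is below a small constant. We prove that, subject to divisibility, with high probability $r$ edge-disjoint loose Hamilton cycles appear at the moment the minimum degree reaches $r$, and so do $r$ edge-disjoint perfect matchings. In particular this holds for the random process on a linear host of degree $n^\gamma$ and large constant spectral ratio, for any $\gamma>0$. The proof rests on a deterministic Hamiltonicity theorem for sparse pseudorandom hypergraphs, which is proved without absorbers.
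\end{abstract}

\section{Introduction}

When the edges of the complete graph are inserted in random order, the first Hamilton cycle appears with high probability (whp) together with the edge that raises the minimum degree to $2$. This theorem of Bollob\'as~\cite{Bol} and of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} raises the question of how much of the complete graph is really needed. Frieze and Krivelevich~\cite{FK}, and then Alon and Krivelevich~\cite{AK}, replaced it by a fairly dense pseudorandom host. Johansson~\cite{Joh} gave every edge its own arrival rate. He proved the hitting time theorem, for any fixed number of edge-disjoint cycles, under an eigenvalue condition which for an $(n,d,\mu)$-graph reads $\mu\le d(d/n)^\alpha$. It is now known that $\mu\le cd$, for a small constant $c$, forces a Hamilton cycle~\cite{DMMPS} and also the hitting time property~\cite{CCIW}. See~\cite{BJ,Muy} for further work on Hamilton cycles in expanders.

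Much less is known for $k$-uniform hypergraphs ($k$-graphs) with $k\ge3$. A \emph{loose Hamilton cycle} is a cyclic ordering of the vertices, covered by edges of $k$ consecutive vertices so that consecutive edges share exactly one vertex. In the complete host, the threshold for a perfect matching was found by Johansson, Kahn and Vu~\cite{JKV}, and the hitting time by Kahn~\cite{Kahn}. For loose cycles see Dudek and Frieze~\cite{DF} and the recent hitting time theorem of Le\'on and Liu~\cite{LL}. Thresholds are also known in dense hosts of large minimum degree~\cite{KKKOP,PSSS}.

For a sparse pseudorandom host, the first difficulty is to show that the host itself contains the structure. After work on the dense case~\cite{LM,LMM}, H\`an, Han and Morris~\cite{HHM} considered $k$-graphs of density $p$ and minimum degree $\Omega(pn^{k-1})$. They found a perfect matching when the second eigenvalue of Friedman and Wigderson~\cite{FW} is at most $cp^{k/2+1}n^{k/2}$, and a loose Hamilton cycle when it is at most $cp^{(k+1)/2}n^{k/2}$. Such proofs use absorbers of bounded size, and a typical $3$-graph of degree $n^{0.1}$, say, has none.

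Let $V=[n]$ and $w:\binom Vk\to[0,\infty)$, and put $w=0$ on smaller sets. The degree $d_w(v)$ and codegree $d_w(u,v)$ are the total weights of the $k$-sets containing $v$, and containing $u\ne v$. For $f_1,\dots,f_k:V\to\mathbb R$ put
\[
w(f_1,\dots,f_k)=\frac1{(k-1)!}\sum_{v_1,\dots,v_k}w(\{v_1,\dots,v_k\})\prod_jf_j(v_j),
\]
and let $\lam(w)$ be the least $\lam$ for which we always have
\[
\Big|w(f_1,\dots,f_k)-n^{1-k}\prod_j\sum_vf_j(v)\Big|\le\lam\|f_1\|_2\|f_2\|_2\prod_{j\ge3}\|f_j\|_\infty .
\]
An \emph{$(n,d,\mu)$-hypergraph} is a $d$-regular $k$-graph $\Gamma$ on $V$ with $\lam(\ind_\Gamma/d)\le\mu/d$. For $k=2$ this is the usual notion. In general $\lam(w)$ is small as soon as the codegree matrix has a small second eigenvalue and sets of linear size span about the right weight (Lemma~\ref{lem:criterion}).

Let $\tau_r$ be the time at which a hypergraph process reaches minimum degree $r$. Let $\mathcal A_r$ be the property of containing $r$ edge-disjoint perfect matchings if $k\mid n$, and of containing $r$ edge-disjoint loose Hamilton cycles if $(k-1)\mid n$. We always assume that at least one of these divisibilities holds. Our main theorem has the following special case.

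\begin{theorem*}[Theorem~\ref{thm:main}, pseudorandom case]
For $k\ge3$, $r\ge1$ and $\gamma>0$ there is $c>0$ with the following property. Let $\Gamma$ be an $(n,d,\mu)$-hypergraph with $\mu\le cd$ and all codegrees at most $dn^{-\gamma}$. If the edges of $\Gamma$ are inserted in random order, then whp $\tau_{\mathcal A_r}=\tau_r$.
\end{theorem*}

For a linear hypergraph the codegree condition only says that $d\ge n^\gamma$. The eigenvalue condition follows if the Friedman--Wigderson eigenvalue is at most $c'pn^{k/2}$, a small constant times its natural scale. Thus the extra powers of $p$ in~\cite{HHM} disappear, at the price of assumptions on the degrees and codegrees. Only the value of $c$ can be improved. Indeed, the $k$-sets that meet a fixed set of odd size about $n/2$ in an even number of points form an almost regular hypergraph with no perfect matching.

The general model is that of~\cite{Joh}. Given rates $R:\binom Vk\to[0,\infty)$, each $k$-set $e$ arrives at an independent exponential time of rate $R(e)$. The sets that have arrived by time $t$ form $G_{n,R}(t)$. Multiplying $R$ by a scalar only changes the speed of the process.

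\begin{definition}
Let $\RF(\gamma,b,\lam)$ be the class of rate functions $R$ such that
\begin{enumerate}[(a)]
\item $d_R(v)\le b$ for all $v$;
\item $d_R(u,v)\le n^{-\gamma}$ for all $u\ne v$;
\item there is a weighting $w\le R$ with $\lam(w)\le\lam$ and $d_w(v)=1\pm\lam$ for all $v$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
For $k\ge3$, $r\ge1$, $\gamma>0$ and $b\ge1$ there is $\lam>0$ such that, for $R\in\RF(\gamma,b,\lam)$, the process $G_{n,R}(t)$ has $\tau_{\mathcal A_r}=\tau_r$ whp.
\end{theorem}

\begin{theorem}\label{thm:limit}
With $R$ as in Theorem~\ref{thm:main}, suppose that $t=t(n)$ satisfies $\sum_ve^{-td_R(v)}\to g\in[0,\infty]$. Then $\Prob{G_{n,R}(t)\in\mathcal A_1}\to e^{-g}$.
\end{theorem}

The complete host gives the hitting time theorems of~\cite{Kahn,LL}, which we do not use. Block models and rank one models with comparable positive parameters are also included. The existence statement behind these results reaches below polynomial degree.

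\begin{theorem}\label{thm:det}
For $k\ge2$ there is $C$ with the following property. Suppose that $w$ has degrees $1\pm\lam$, codegrees at most $\kappa\in[1/n,1)$, and $\lam(w)\le\lam$, where
\[
\max\{\kappa,\lam\}\le\exp\left\{-C\,\frac{\log n}{\log(1/\kappa)}\right\}.
\]
Then the support of $w$ has property $\mathcal A_1$.
\end{theorem}

For example, a linear $(n,d,\mu)$-hypergraph with $\mu\le d^{1-\alpha}$, $0<\alpha\le1$, has $\mathcal A_1$ once $d\ge\exp\sqrt{(C/\alpha)\log n}$. We expect $\mu\le cd$ to suffice in every degree, but do not prove this. Nor do we treat the unbounded degree ratios that \cite{Joh} allows for graphs.

Several ideas in the proof are borrowed. Expanding a count around its value in the complete hypergraph, and estimating the terms of linear size separately, follows Eberhard, Manners and Mrazovi\'c~\cite{EMM}. Our recursion for the remaining terms is of Kirkwood--Salsburg type~\cite{Rue}, and is related in spirit to~\cite{Bar,LW}. Cancelling cycles with anticommuting variables is a standard device from physics~\cite{PS}. We also use R\"odl's nibble~\cite{Rodl}, the threshold theorem of~\cite{FKNP}, and the local lemma as a source of spread measures, as in~\cite{JP}. The main new step is that the recursion contracts in $\ell^q$ for a suitable finite $q$.

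\section{Proof outline}

The argument has three layers. Deterministically, a pseudorandom weighting $w$ carries a random Hamilton cycle that contains any set $T$ of edges with probability at most $\prod_{e\in T}Cw(e)$. By \cite{FKNP} this gives a cycle at time $O(\log n)$, but with too large a constant. We therefore build most of the cycle from early edges, leaving a gap in a random place. This replaces $C$ by an arbitrarily small constant, so the gap can be closed well before $\tau_1$. Vertices of atypical degree are covered in advance.

\subsection{Cyclic matchings and frames}\label{sec:frames}

We treat cycles and matchings together. The elements of $[k]\times[m]$ are \emph{slots}, and $\{j\}\times[m]$ is \emph{part} $j$. A \emph{tuple} $e\in[m]^k$ uses the slots $(j,e_j)$ and defines an arc $e_1\to e_2$. It is a \emph{loop} if $e_1=e_2$. A \emph{matching} is a set of non-loop tuples that use distinct slots. It is \emph{acyclic} if its arcs contain no cycle, and \emph{cyclic} if its arcs form one cycle through all of $[m]$.

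An \emph{array} is a function $A:[m]^k\to\mathbb R$. Degrees and codegrees of slots are defined by summing $A$, and $A(M)=\prod_{e\in M}A(e)$. Let $\|A\|$ be the least $\lam$ such that
\[
\Big|\sum_eA(e)\prod_jf_j(e_j)\Big|\le\lam\|f_i\|_2\|f_{i'}\|_2\prod_{j\ne i,i'}\|f_j\|_\infty
\]
for all $i\ne i'$ and all real $f_j$. By Cauchy--Schwarz,
\begin{equation}\label{eq:schur}
\|A\|\le\text{the maximum degree of }|A|.
\end{equation}
An array $A\ge0$ is \emph{$(\kappa,\lam)$-regular} if it vanishes on loops, has degrees $1\pm\lam$ and codegrees at most $\kappa$, and satisfies $\|A-m^{1-k}\|\le\lam$.

\begin{theorem}\label{thm:core}
For $k\ge2$ there is $C_0$ with the following property. Let $1/m\le\kappa<1$ and $\max\{\kappa,\lam\}\le\exp\{-C_0\log m/\log(1/\kappa)\}$. For every $(\kappa,\lam)$-regular array $A$ there is a random cyclic matching $M$ such that
\[
\Prob{T\subseteq M}\le C_0^{|T|}A(T)\qquad\text{for every set $T$ of tuples.}
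\]
\end{theorem}

Put $k'=k$ in the matching case and $k'=k-1$ in the cycle case. Let $Q$ be a family of disjoint $k$-subsets of $V$, and let $m=n/k'-|Q|$. A \emph{frame over $Q$} is a map $\phi$ from the slots to $V$ of the following kind.
\begin{itemize}
\item In the matching case, $\phi$ is a bijection onto $V\setminus V(Q)$.
\item In the cycle case, each edge of $Q$ is assigned its own index $a$, and $\phi(1,a),\phi(2,a)$ are two distinct vertices of that edge. Every other index has $\phi(1,a)=\phi(2,a)$. These common values and the values $\phi(j,a)$, $j\ge3$, list $V\setminus V(Q)$ without repetition.
\end{itemize}
Write $\phi(e)=\{\phi(j,e_j):j\in[k]\}$. If $M$ is cyclic, then $\phi(M)\cup Q$ is a perfect matching or a loose Hamilton cycle, respectively. Each $k$-set is the image of at most two tuples. Since $\phi$ is injective on each part, the array
\begin{equation}\label{eq:Aphi}
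A_\phi(e)=\frac{(n/m)^{k-1}}{(k-1)!}\,w(\phi(e))\qquad\text{satisfies}\qquad\|A_\phi-m^{1-k}\|\le(n/m)^{k-1}\lam(w).
\end{equation}

We also give each index $a\in[m]$ a \emph{type} in $[\ell]\times\mathbb Z_\ell$, whose coordinates are its \emph{colour} and its \emph{level}. A tuple is \emph{monochromatic} if $e_1$ and $e_2$ have the same colour. It is \emph{forward} if, in addition, the level of $e_2$ is that of $e_1$ plus one.

\subsection{The high-level argument}

We may assume that $\gamma\le1$. Let $A\ge0$ be an array and $H$ a set of forward tuples. Call $(A,H)$ \emph{$(\ell,\theta)$-good} if the following hold.
\begin{enumerate}[(G1)]
\item $A$ has degrees $1\pm\theta$ and codegrees $O(m^{-\gamma})$, and $\|A-m^{1-k}\|\le\theta$. The monochromatic tuples through any slot have weight at most $2/\ell$.
\item $H$ has degrees $(1\pm\theta)D$ for some $D=\Theta(\log m)$, and codegrees $O(1)$.
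\end{enumerate}

\begin{lemma}\label{lem:spread}
There is $C_1=C_1(k)$ such that for all $\e,\gamma>0$ there are $\ell$ and $\theta>0$ with the following property. If $(A,H)$ is $(\ell,\theta)$-good and $m$ is large, then there is a random cyclic matching $M_1\cup M_2$ with $M_1\subseteq H$ and
\[
\Prob{T\subseteq M_2}\le(C_1\e)^{|T|}A(T)\qquad\text{for all }T.
\]
\end{lemma}

Realise the process by giving each $k$-set $e$ a Poisson process of rate $R(e)$, whose first point is the arrival time of $e$. \emph{Mark} each point independently with probability $w(e)/R(e)$. Put
\[
t_0=\frac{\log n}{2b(r+1)},
\]
and let $G_0$ consist of the $k$-sets with a marked point in $[0,t_0]$. Section~\ref{sec:bad} defines a set of \emph{bad} vertices, determined by $G_0$. Let $\mathcal F$ be the information consisting of $G_0$ and all points on $k$-sets that contain a bad vertex. For a frame $\phi$ with types, let $H_\phi$ be the set of forward tuples $e$ with $\phi(e)\in G_0$.

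\begin{lemma}\label{lem:bad}
Given $\ell\ge2$ and $\theta$, let $\lam$ be small enough, and let $R\in\RF(\gamma,b,\lam)$. There are $\mathcal F$-measurable choices of $Q_1,\dots,Q_r$ and $\phi_1,\dots,\phi_r$ such that the following hold whp.
\begin{enumerate}[(i)]
\item The $Q_i$ are edge-disjoint families of $o(n)$ disjoint edges of $G_{n,R}(\tau_r)$. Each of these edges contains a bad vertex.
\item $\phi_i$ is a frame over $Q_i$, with types, whose image contains no bad vertex.
\item $(A_{\phi_i},H_{\phi_i})$ is $(\ell,\theta)$-good. It remains so if we delete all tuples mapped into any given $k$-graph of maximum degree at most $2r$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:limit}]
Choose $\e$ small in terms of $k,b,r$. Take $\ell,\theta$ from Lemma~\ref{lem:spread}, and then $\lam$ from Lemma~\ref{lem:bad}. Condition on $\mathcal F$. The marked points after time $t_0$ on $k$-sets without bad vertices are still independent Poisson processes of rates $w(e)$.

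We build the $r$ structures in turn. In round $i$, delete the edges of the earlier structures from $(A_{\phi_i},H_{\phi_i})$ and apply Lemma~\ref{lem:spread}. By \eqref{eq:Aphi}, the random set $\phi_i(M_2)$ contains any given family $T$ of $k$-sets with probability at most $\prod_{e\in T}C_2\e w(e)$, where $C_2=C_2(k)$. Each relevant $k$-set receives a marked point in $(it_0,(i+1)t_0]$ with probability $1-e^{-w(e)t_0}$, independently of the earlier rounds. For small $\e$, Lemma~\ref{lem:FKNP} shows that whp all of $\phi_i(M_2)$ is received, for some outcome $(M_1,M_2)$. Then $Q_i\cup\phi_i(M_1\cup M_2)$ is the required structure.

These structures are edge-disjoint. They lie in $G_{n,R}(\tau_r)$, because $(r+1)t_0<\tau_1$ whp by Lemma~\ref{lem:degrees}(ii). As $\mathcal A_r$ forces minimum degree $r$, Theorem~\ref{thm:main} follows. Theorem~\ref{thm:limit} then follows from Lemma~\ref{lem:degrees}(i).
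\end{proof}

Theorem~\ref{thm:core} is proved in Section~\ref{sec:core}, Lemma~\ref{lem:spread} in Sections~\ref{sec:nibble} and~\ref{sec:finish}, and Lemma~\ref{lem:bad} in Section~\ref{sec:bad}.

\section{Preliminaries}\label{sec:prelim}

The results of this section that are not quoted are proved in Section~\ref{sec:proofs}. Throughout, $C$ denotes a constant that depends only on $k$ and may change from line to line.

\subsection{Degrees}

\begin{lemma}\label{lem:degrees}
Let $R\in\RF(\gamma,b,1/2)$.
\begin{enumerate}[(i)]
\item If $\sum_ve^{-td_R(v)}\to g\in[0,\infty]$, then $\Prob{\tau_1\le t}\to e^{-g}$.
\item Define $t^*$ by $\sum_ve^{-t^*d_R(v)}=\log n$. Then $(\log n)/2b\le t^*\le2\log n$ for large $n$, and whp $t^*<\tau_1\le\tau_r\le3\log n$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:exact}
Let $A$ be $(\kappa,\lam)$-regular, with $\lam$ small in terms of $k$. There is an array $A'$ with $|A'-A|\le C\lam A$ in which every slot has degree exactly $1$.
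\end{lemma}

\subsection{Pseudorandomness}

Consider a frame over $\emptyset$ with types. A \emph{cell} is the image of the slots of one type in one part. A \emph{link} of $v\in V$ is specified by a position $j$ and a cell in each part $i\ne j$. It consists of the sequences $(v_1,\dots,v_k)$ with $v_j=v$ and every other $v_i$ in its chosen cell. We do not require $v$ to lie in part $j$. The weight of a link is the sum of $w(\{v_1,\dots,v_k\})$ over its sequences. Put $\omega=(k-1)!\,(k'\ell^2)^{1-k}$.

\begin{lemma}\label{lem:frame}
Let $n$ be large and $\lam$ small in terms of $k$, and let $k'\mid n$ and $\ell\le1/\lam$. Suppose that $w$ has degrees $1\pm\lam$ and codegrees at most $\kappa$, where $1/n\le\kappa\le\min\{\lam^{8k},\log^{-4}n\}$. Then there is a frame over $\emptyset$, with types of almost equal sizes, in which every link has weight $(1\pm2\lam)\omega$.
\end{lemma}

The next lemma serves only to recognise examples.

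\begin{lemma}\label{lem:criterion}
Let $P(u,v)=w(\ind_u,\ind_v,\ind,\dots,\ind)$, and let $J$ be the all-ones matrix. Suppose that $\xi\le1$, that $P-J/n$ has operator norm at most $\xi$, and that $w(\ind_{X_1},\dots,\ind_{X_k})=n^{1-k}\prod_j|X_j|\pm\xi n$ for all $X_1,\dots,X_k\subseteq V$. Then $\lam(w)\le C\xi^{1/3}$.
\end{lemma}

\subsection{Probabilistic bounds}

Besides the inequalities of Chernoff, Azuma and McDiarmid, we use three tools.

\begin{lemma}[Talagrand's inequality, in the form of \cite{MR}]\label{lem:tal}
Let $X\ge0$ be a function of independent trials. Suppose that changing one trial changes $X$ by at most $c$, and that $X\ge s$ can always be certified by at most $hs$ trials. Then for $t\ge0$,
\[
\Prob{|X-\E X|>t+20c\sqrt{h\E X}+64c^2h}\le4\exp\left\{-\frac{t^2}{8c^2h(\E X+t)}\right\}.
\]
\end{lemma}

\begin{lemma}[{\cite[Theorem 2.1]{HSS}}]\label{lem:LLL}
Consider undesirable events in a finite product space. Suppose that each has probability at most $p$ and shares variables with at most $\Delta\ge1$ others, where $4p\Delta\le1$. Then with positive probability none occurs. Conditioning on this multiplies the probability of an event $\mathcal E$ by at most $(1-2p)^{-d}$, where $d$ is the number of undesirable events sharing a variable with $\mathcal E$.
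\end{lemma}

In our applications $p=m^{-\Omega(1)}$, each undesirable event involves polylogarithmically many variables, and each variable lies in polylogarithmically many such events. For an event determined by $s$ variables, the factor is then $(1+m^{-\Omega(1)})^s$.

The last tool is a weighted form of \cite[Theorem 1.6]{FKNP}; see also~\cite{DG}.

\begin{lemma}\label{lem:FKNP}
There is an absolute constant $K_0$ with the following property. Let $M$ be a random subset of a finite set, with $|M|\le n$ and $\Prob{T\subseteq M}\le\prod_{e\in T}q_e$ for all $T$. Select each $e$ independently with probability at least $1-\exp(-K_0q_e\log n)$. Then, with probability tending to $1$ as $n\to\infty$, the selected set contains a possible value of $M$.
\end{lemma}

\section{On cyclic matchings}\label{sec:core}

We prove Theorem~\ref{thm:core}. By Lemma~\ref{lem:exact} and \eqref{eq:schur} we may assume that all degrees of $A$ equal $1$, at the cost of replacing $\kappa,\lam$ by $2\kappa,C\lam$ in the definition of regularity. Let $B=A-m^{1-k}$ on non-loops and $B=0$ on loops. For all slots $s\ne s'$,
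\begin{equation}\label{eq:B}
\sum_{e\ni s}B(e)=\frac1m,\qquad\sum_{e\ni s}|B(e)|\le2,\qquad\sum_{e\ni s,s'}|B(e)|\le3\kappa .
\end{equation}
Put
\[
q=\frac{8\log m}{\log(1/\kappa)}\ge8,\qquad\delta=e^{-\Lambda q},\qquad N=\lceil\delta m\rceil,
\]
where $\Lambda=\Lambda(k)$ is large. The constants $C$ below depend on neither $\Lambda$ nor $q$ until Section~\ref{sec:coreend}. Taking $C_0$ large in terms of $\Lambda$, we have
\begin{equation}\label{eq:params}
\kappa,\ \|B\|\le\delta^{k+20},\qquad m^{-1/q}=\kappa^{1/8}\le\delta^2,\qquad\sqrt m\le N\le2\delta m-k-1 .
\end{equation}

\subsection{The expansion}

We work in the real algebra generated by commuting variables $x_s$, one for each slot, with $x_s^2=0$, and by anticommuting variables $\psi_a,\bp_a$, $a\in[m]$, which commute with the $x_s$. For a polynomial $h$ in the anticommuting variables, let $\av h$ be the coefficient of $\prod_a\psi_a\bp_a$ in $h\prod_a(1+\psi_a\bp_a)$. This functional factorises over $a$. It takes the values $1,0,0,1$ on $1,\psi_a,\bp_a,\psi_a\bp_a$.

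For a matching $M$ put $\Pi_M=\prod_{e\in M}(1+\bp_{e_1}\psi_{e_2})$. When the product is expanded, only unions of cycles of $M$ contribute to $\av{\Pi_M}$, and each cycle gives a factor $-1$. Hence
\begin{equation}\label{eq:acyclic}
\av{\Pi_M}=\ind\{M\text{ is acyclic}\}.
\end{equation}

Let $c(t)=m^t(m-t)!/m!$ for $0\le t\le m$, and $c(m+1)=mc(m)$. Then $c(t)\le e^{2t}$. If $U$ is a set of slots, with $u_j$ in part $j$, and $x^U=\prod_{s\in U}x_s$, extend the functional by
\[
\av{x^Uh}=c(u_2+1)\prod_{j\ge3}c(u_j)\cdot\av h .
\]
Finally define
\[
g_e=x^e(1+\bp_{e_1}\psi_{e_2}),\qquad g_M=\prod_{e\in M}g_e,\qquad F_t=\sum_{|M|=t}B(M)g_M,\qquad L_t(f)=\av{fF_t}.
\]
The $g_e$ are central and have square zero, so $F_t=F_1^t/t!$. We put $F_{-1}=0$.

Let $W(T)$ be the sum of $A(M\setminus T)$ over the cyclic matchings $M\supseteq T$, and let $W_0=(m-1)!\,(m!)^{k-2}m^{(1-k)m}$.

\begin{lemma}\label{lem:count}
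For every acyclic matching $T$,
\[
\frac{W(T)}{W_0}=\sum_tL_t(g_T)+\frac1{m-|T|}\sum_eB(e)L_{m-|T|-1}(x^eg_T).
\]
\end{lemma}

\begin{proof}
Substitute $A=B+m^{1-k}$ in $W(T)$. Let $M'$ be the set of tuples at which $B$ is chosen, and put $u=|T|+|M'|$.

If $u<m$, then $T\cup M'$ lies in $(m-u-1)!\,((m-u)!)^{k-2}$ cyclic matchings if it is acyclic, and in none otherwise. Multiplying this number by $m^{(1-k)(m-u)}/W_0$ gives $c(u+1)c(u)^{k-2}$. By \eqref{eq:acyclic}, these terms form the first sum.

If $u=m$, then $T\cup M'$ must be cyclic, and its coefficient is $1/W_0=c(m+1)c(m)^{k-2}$. There are $m-|T|$ ways to remove a tuple $e\in M'$, and each leaves an acyclic matching. Conversely, an acyclic matching of size $m-1$ is completed to a cyclic one by the tuple on its unused slots. This gives the second sum.
\end{proof}

We next choose a centred basis. There are $m$ \emph{junctions} $a$, each owning the slots $(1,a),(2,a)$ and the variables $\psi_a,\bp_a$. The junctions and the slots in parts $j\ge3$ are called \emph{sites}. A non-loop tuple meets $k$ distinct sites. Put
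\[
y_s=x_s-1,\qquad\chi_a=\psi_a\bp_a-1 .
\]
The \emph{letters} at a site $s$ in part $j\ge3$ are $1$ and $y_s$. The letters at a junction $a$ are the $16$ products of one element from each of $\{1,y_{(1,a)}\}$, $\{1,y_{(2,a)}\}$ and $\{1,\psi_a,\bp_a,\chi_a\}$. A \emph{word} $\alpha$ is a product of one letter from each site, in a fixed order. Its \emph{support} is the set of sites whose letter is not $1$, and $|\alpha|=|\supp\alpha|$. The words form a basis, and at most $(Cm/S)^S$ of them have $|\alpha|=S\ge1$.

\subsection{Long words}

\begin{lemma}\label{lem:long}
Let $\alpha$ be a word with $|\alpha|=S$.
\begin{enumerate}[(i)]
\item $|L_t(\alpha)|\le C^{S+1}\delta^{(k+2)t/2}e^{\delta m}$ for every $t$.
\item If $N\le S\le2\delta m$, then $\sum_t|L_t(\alpha)|\le(C\delta^{1/4})^S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\alpha=\Gamma\prod_{s\in Y}y_s$, where $\Gamma$ is a product of factors $\psi_a,\bp_a,\chi_a$ over a set $J$ of junctions. Then $S\le|Y|+|J|$ and $|Y|\le2S$. Put $c_1(t)=1$, $c_2(t)=c(t+1)$, and $c_j=c$ for $j\ge3$. Let $\nu_j=\nu_j(M)$ be the number of slots of $Y$ in part $j$ that $M$ does not use. Since $x_sy_s=-x_s$,
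\begin{equation}\label{eq:Lt}
L_t(\alpha)=\sum_{|M|=t}B(M)\av{\Gamma\Pi_M}(-1)^{|Y|-\sum_j\nu_j}\prod_j\Delta^{\nu_j}c_j(t),
\end{equation}
where $\Delta$ is the forward difference.

Consider the polynomial $P(\xi)=\sum_MB(M)\av{\Gamma\Pi_M}\prod_{e\in M}\xi^e$, with one complex variable $\xi_s$ for each slot. Put $\varrho=e^{2k}\delta^{-(k+2)/2}$. We claim that
\begin{equation}\label{eq:P}
|P(\xi)|\le2^Se^{\delta m}\quad\text{if $|\xi_s|\le\varrho$ in part $1$ and $|\xi_s|\le1$ elsewhere.}
\end{equation}
Let $\zeta_s=1$ in part $1$. For the other slots let $\zeta_s=2e^{i\vartheta_s}$, where the $\vartheta_s$ are independent with density $(1+\cos\vartheta)/2\pi$. For these slots $\E\zeta_s=1$, and $\E\zeta_s^j=0$ when $j\ge2$. Averaging over $\zeta$ therefore removes the terms with a repeated slot, and
\[
P(\xi)=\E\Big\langle\Gamma\prod_a\Big(D_a+\bp_a\sum_{a'}E_{aa'}\psi_{a'}\Big)\Big\rangle,\qquad E_{aa'}=\sum_{e_1=a,\,e_2=a'}B(e)\xi^e\zeta^e,\quad D_a=1+\sum_{a'}E_{aa'} .
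\]
Note that $E_{aa}=0$. Expand $\Gamma$ into at most $2^S$ monomials, and let $D$ be the diagonal matrix of the $D_a$. Multiplying the $a$th factor by $1+\psi_a\bp_a$ gives $D_a+\bp_a((E-D)\psi)_a$. So each monomial contributes either zero or, up to sign, a minor of $D-E$ times the $D_a$ of the omitted rows. By Hadamard's inequality, this has modulus at most
\[
\prod_a\Big(|D_a|^2+\sum_{a'}|E_{aa'}|^2\Big)^{1/2}\le\exp\Big\{\sum_a|D_a-1|+\sum_{a,a'}|E_{aa'}|^2\Big\}.
\]
The first sum is at most $C\varrho\|B\|m$, by the definition of $\|B\|$ applied to real and imaginary parts. The second is at most $C\varrho^2\kappa m$ by \eqref{eq:B}. Now \eqref{eq:params} gives \eqref{eq:P}.

Group the terms of \eqref{eq:Lt} by $(\nu_1,\dots,\nu_k)$. There are at most $4^S$ groups. The sum of $B(M)\av{\Gamma\Pi_M}$ over a group is a coefficient of $P$, once we insert a variable marking part $1$ and, for each $j$, a variable marking the slots of $Y$ in part $j$. Cauchy's estimate bounds it by $2^Se^{\delta m}\varrho^{-t}$. Since $|\Delta^\nu c_j(t)|\le2^\nu e^{2(t+\nu+1)}$, we obtain (i).

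For (ii), part (i) already handles the sum over $t>S/(2k+4)$, as $e^{\delta m}\le e^S$. Let $t\le S/(2k+4)$. We have $\av{\Gamma\Pi_M}=0$ unless $M$ meets every junction of $J$. So every nonzero term has $|J|\le2t$, and
\[
\sum_j\nu_j\ge|Y|-kt\ge S-(k+2)t\ge S/2 .
\]
Write $c(u)=\prod_{i<u}(1-i/m)^{-1}=\sum_{i\ge0}\eta_i(u)m^{-i}$. Here $\eta_i(u)$ is the complete symmetric polynomial of degree $i$ in $0,1,\dots,u-1$. It is nonnegative and nondecreasing on the nonnegative integers. Expressing it through power sums shows that it is a polynomial in $u$ of degree at most $2i$. Hence, for $j\ge2$ and $\nu\le S$,
\[
|\Delta^\nu c_j(t)|\le2^\nu\sum_{i\ge\nu/2}\frac{\eta_i(2S)}{m^i}\le2^\nu\Big(\frac{4S}m\Big)^{\nu/2}\sum_i\frac{\eta_i(2S)}{(4S)^i}\le2^{\nu+2S}(8\delta)^{\nu/2}.
\]
The final bound also holds for the constant function $c_1$. The product in \eqref{eq:Lt} is therefore at most $C^S\delta^{S/4}$ in modulus, and (ii) follows.
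\end{proof}

Call a quantity \emph{negligible} if its modulus is at most $(C\delta)^{m/2}$. A sum of $C^m$ negligible quantities is negligible, and for large $\Lambda$ a negligible quantity is below $e^{-3m}$. By Lemma~\ref{lem:long}(i), $L_t(\alpha)$ is negligible for every word $\alpha$ when $t\ge m_0:=\lfloor m/2\rfloor$. For $z\in[0,1]$ put
\[
L=\sum_{t\le m_0}z^tL_t,\qquad Z=Z(z)=L(1).
\]
Then $Z(0)=1$. Our aim is to show that $Z$ does not become too small as $z$ increases to $1$.

\subsection{Short words}

Define a weighted multihypergraph $\pi$ on the sites, with three kinds of edges:
\begin{itemize}
\item the sites of a non-loop tuple $e$, with weight $|B(e)|$;
\item every pair of sites, with weight $1/m$;
\item the sites of a non-loop tuple $e$ and any one further site, with weight $|B(e)|/m$.
\end{itemize}
Its degrees are at most $C$. Its codegree matrix $K$, taken with zero diagonal, has entries at most $C\kappa$. For $i\ne j$ let $B_{ji}(a,a')$ be the sum of $B(e)$ over the tuples with $e_j=a$ and $e_i=a'$. This matrix has norm at most $\delta$ on $\ell^2$ and at most $2$ on $\ell^\infty$. By Riesz--Thorin interpolation,
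\begin{equation}\label{eq:hop}
\|B_{ji}\|_{q\to q}\le2\delta^{2/q}.
\end{equation}
Since $|B|\le B+2m^{1-k}$, the matrix $K$ is entrywise at most $C$ times the sum of the $B_{ji}$, placed in their blocks, and the constant matrix with entries $1/m$. Hence
\begin{equation}\label{eq:K}
\|K\ind_X\|_2^2\le C\delta|X|\qquad\text{for every set $X$ of at most $2\delta m$ sites.}
\end{equation}

Write $\beta\sim_X\alpha$ if the words $\alpha,\beta$ have the same letters outside $X$. Let $f$ be a word, and let $p\ne1$ be a letter of the kind carried by the sites of part $i$. Let $p_a$ be its copy at the site of $(i,a)$. Put $\Psi_{f,i,p}(a)=L(p_af)$ if that site is outside $\supp f$, and $\Psi_{f,i,p}(a)=0$ otherwise.

\begin{lemma}\label{lem:rec}
Let $1\le|\alpha|\le N$ and $v\in\supp\alpha$. Let $f$ be obtained from $\alpha$ by replacing its letter at $v$ by $1$. Then, up to a negligible term,
\begin{align}
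|L(\alpha)|\le{}&C\sum_{j,i,p}|(B_{ji}\Psi_{f,i,p})(v)|\label{eq:t1}\\
&+C\sum_{X\ni v}\pi(X)\sum_{\beta\sim_X\alpha}\ind\{|X\cap\supp\beta|\ge2\}\,|L(\beta)|\label{eq:t2}\\
&+C\sum_{X\ni v}\pi(X)\sum_{\beta\sim_X\alpha}\big(\ind\{|X\cap\supp\alpha|\ge2\}+\kappa\big)|L(\beta)|.\label{eq:t3}
\end{align}
In \eqref{eq:t1}, $j$ ranges over the parts in which $v$ has a slot, $i\ne j$, and $v$ is identified with its index.
\end{lemma}

\begin{proof}
Let $\mathsf E_j$ multiply each monomial by its degree in the $x$-variables of part $j$. Let $s$ be a slot in part $j$, and let $h$ have degree at most $m-2$ in each part. From $c(u)=(1-u/m)c(u+1)$ we get, by checking monomials,
\[
\av{y_sh}=-\av{x_s\frac{\partial h}{\partial x_s}}+\frac{\ind\{j\ge2\}}m\av{x_s\big(\mathsf E_j+\ind\{j=2\}\big)h}.
\]
Likewise $\av{\psi_ah}=\av{\partial h/\partial\bp_a}$ and $\av{\bp_ah}=-\av{\partial h/\partial\psi_a}$, with left derivatives.

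Write $\alpha=\pm p^*f$, where $p^*$ is the letter at $v$. Choose a slot $s$ at $v$, and elements $\rho_e$ for $e\ni s$, as follows. If $p^*=y_sp'$ for some slot $s$, take that slot and $\rho_e=-p'g_e$. Otherwise $p^*$ is $\psi_v$, $\bp_v$ or $\chi_v$, and we take, respectively,
\[
s=(1,v),\ \rho_e=x^e\psi_{e_2};\qquad s=(2,v),\ \rho_e=x^e\bp_{e_1};\qquad s=(1,v),\ \rho_e=-x^e\bp_v\psi_{e_2}.
\]
Let $j$ be the part of $s$. Apply the identities above to $\av{p^*fF_t}$, using $F_t=F_1^t/t!$ and $\mathsf E_jF_t=F_1F_{t-1}$. Multiply by $z^t$ and sum over $t\le m_0$. Up to a negligible term coming from $L_{m_0}$, the result is
\begin{equation}\label{eq:rec}
L(p^*f)=z\sum_{e\ni s}B(e)L(\rho_ef)+\frac zmL(x_sp'F_1f)+\frac1mL\big(x_sp'(\mathsf E_j+\ind\{j=2\})f\big).
\end{equation}
The last two terms are present only if $p^*=y_sp'$ and $j\ge2$.

Expand $\rho_e$ in products of letters on the $k$ sites of $e$. There are at most $C$ patterns of letters. Their coefficients are bounded by $C$ and do not depend on $e$. We sum each pattern over $e\ni s$.
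\begin{itemize}
\item If all letters away from $v$ equal $1$, the total coefficient is $O(1/m)$ by \eqref{eq:B}. This is covered by the $\kappa$ in \eqref{eq:t3}.
\item Suppose the only letter other than $1$ is at a site $u\ne v$, in position $i$. The terms with $u\notin\supp f$ give \eqref{eq:t1}. In the other terms $e$ meets $\supp\alpha$ twice, so they are covered by \eqref{eq:t3}.
\item Suppose at least two letters differ from $1$. The terms in which $e$ meets $\supp f$ are covered by \eqref{eq:t3}, and the others by \eqref{eq:t2}.
\end{itemize}

For the second term of \eqref{eq:rec}, expand $F_1$ in the same way. By \eqref{eq:B} its constant term is $1$, and its one-letter words have coefficients $O(1/m)$. After division by $m$, both are covered by the $\kappa$ in \eqref{eq:t3}. Each remaining summand is $O(|B(e)|)$ times a word with at least two nontrivial letters on a tuple $e$. If $e$ meets $v$, it is covered in the same way. Otherwise we use the edge of $\pi$ formed by $e$ and $v$, and argue as in the third case above.

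Finally, $\mathsf E_jf$ is the sum, over the factors $y_{s'}$ of $f$ in part $j$, of $f$ with $y_{s'}$ replaced by $1+y_{s'}$. So the last term of \eqref{eq:rec} is covered by \eqref{eq:t3}, using the edges of $\pi$ that are pairs.
\end{proof}

For a set $I$ of lengths, let $\|L\|_I=\big(\sum_{|\alpha|\in I}|L(\alpha)|^q\big)^{1/q}$.

\begin{lemma}\label{lem:contract}
For every $z\in[0,1]$ we have $\|L\|_{[1,N]}\le|Z|+e^{-N}$.
\end{lemma}

\begin{proof}
Average Lemma~\ref{lem:rec} over $v\in\supp\alpha$, and take the $\ell^q$ norm over $1\le|\alpha|\le N$. Put $\Sigma=\|L\|_{[0,N+k+1]}^q$. We show that the $q$th power of the norm of each of the three terms is at most $C^q\sqrt\delta\,\Sigma$. In each case Jensen's inequality lets us move the $q$th power inside the average over $v$.

For \eqref{eq:t1}, we use \eqref{eq:hop} to get the bound
\[
C^q\sum_{|f|<N}\frac1{|f|+1}\sum_{j,i,p}\|B_{ji}\Psi_{f,i,p}\|_q^q\le C^q\delta^2\sum_{|f|<N}\frac1{|f|+1}\sum_{i,p}\|\Psi_{f,i,p}\|_q^q\le C^q\delta^2\Sigma .
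\]
The last step holds because a word $\beta$ arises as $\pm p_af$ in at most $2|\beta|=2(|f|+1)$ ways.

For the other two terms, note that given $\beta$ and $X$ there are at most $C$ choices of $v\in X$ and $\alpha\sim_X\beta$. All of them have $|\alpha|\ge(|\beta|+1)/C$.

In \eqref{eq:t2} the coefficients have total at most $C$. By Jensen's inequality and \eqref{eq:K}, the $q$th power of the norm is at most
\[
C^q\sum_\beta\frac{|L(\beta)|^q}{|\beta|+1}\sum_{X:|X\cap\supp\beta|\ge2}\pi(X)\le C^q\sum_\beta\frac{|L(\beta)|^q}{|\beta|+1}\,\ind_{\supp\beta}^{\mathsf T}K\ind_{\supp\beta}\le C^q\sqrt\delta\,\Sigma .
\]

For \eqref{eq:t3}, put $d_\alpha=K\ind_{\supp\alpha}$. The coefficients have total at most $C(d_\alpha(v)+\kappa)$, and $d_\alpha(v)\le d_\beta(v)+C\kappa$ whenever $\beta\sim_X\alpha$. H\"older's inequality bounds the $q$th power of the norm by
\[
C^q\sum_\beta\frac{|L(\beta)|^q}{|\beta|+1}\sum_v\big(d_\beta(v)+\kappa\big)^{q-1}\le C^q\sum_\beta\frac{|L(\beta)|^q}{|\beta|+1}\big(\|d_\beta\|_2^2+km\kappa^{q-1}\big)\le C^q\delta\Sigma .
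\]
Here we used \eqref{eq:K} and $m\kappa^{q-1}\le m^{-6}$. This last inequality is the reason for our choice of $q$.

Since $\delta^{1/2q}=e^{-\Lambda/2}$, for large $\Lambda$ we conclude that
\[
\|L\|_{[1,N]}\le\tfrac12\big(|Z|+\|L\|_{[1,N]}+\|L\|_{(N,N+k+1]}\big)+e^{-3m}.
\]
By Lemma~\ref{lem:long}(ii) and $q\ge8$,
\[
\|L\|_{(N,N+k+1]}\le\sum_{N<S\le N+k+1}(C/\delta)^{S/q}(C\delta^{1/4})^S\le\tfrac12e^{-N}.
\]
The lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:core}}\label{sec:coreend}

Since $tF_t=F_1F_{t-1}$, the derivative $Z'(z)$ equals $L(F_1)$ up to a negligible term. In the word basis, $F_1$ has constant term $1$. Its other coefficients belong to words of length at most $k$, are bounded by $C$, and have total modulus at most $Cm$. H\"older's inequality, Lemma~\ref{lem:contract} and \eqref{eq:params} give
\[
|Z'|\le Cm^{1-1/q}\big(|Z|+e^{-N}\big)\le\frac N4\big(|Z|+e^{-N}\big).
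\]
Thus $|(\log Z)'|\le N/2$ as long as $Z\ge e^{-N}$. As $Z(0)=1$, continuity gives $Z(1)\ge e^{-N/2}$.

Now fix $\Lambda$, and set $z=1$. By Lemma~\ref{lem:count}, $W(\emptyset)/W_0$ differs from $Z$ by a negligible term, so
\[
W(\emptyset)\ge W_0Z/2>0 .
\]
Choose a cyclic matching $M$ with probability $A(M)/W(\emptyset)$. Then $\Prob{T\subseteq M}=A(T)W(T)/W(\emptyset)$. It remains to show that $W(T)\le C^{|T|}W_0Z$ for nonempty $T$.

Let $T$ be acyclic. Then $g_T$ is a combination of words of length at most $k|T|$, with coefficients of total modulus at most $C^{|T|}$. If $|T|\le N/k$, Lemma~\ref{lem:contract} gives $|L(g_T)|\le C^{|T|}Z$, and the other terms in Lemma~\ref{lem:count} are negligible. If $|T|>N/k$, Lemmas~\ref{lem:count} and~\ref{lem:long}(i) give $W(T)/W_0\le C^{|T|}me^{\delta m}$. This suffices, because $Z\ge e^{-N/2}$ and $N\ge\max\{\delta m,\sqrt m\}$. If $T$ is cyclic, then $W(T)=1$, and we use $W_0\ge e^{-km}$. For all other $T$ we have $W(T)=0$. \qed

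\section{Nibbling}\label{sec:nibble}

We need an almost perfect matching whose uncovered set is unlikely to contain any given set.

\begin{lemma}\label{lem:nibble}
For every $k$ and $\xi\in(0,1)$ there is $\theta>0$ with the following property. Let $H$ be a $k$-graph on at most $km$ vertices, with degrees $(1\pm\theta)D$ for some $D=\Theta(\log m)$, and with codegrees $O(1)$. If $m$ is large, then $H$ has a random matching that leaves any given vertex set $X$ entirely uncovered with probability at most $\xi^{|X|}$.
\end{lemma}

\begin{proof}
Let $\sigma>0$ be small. We run $I=\lceil3k\log(1/\xi)/\sigma\rceil$ rounds. Before round $i=0,1,\dots$, the hypergraph induced on the uncovered vertices will have degrees $(1\pm\theta_i)D_i$, where $D_i=(1-(k-1)\sigma)^iD$ and $\theta_i\le1/10$. Activate each of its edges independently with probability $\sigma/D_i$, and add a maximal matching of active edges.

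For a vertex $v$, let $Y_v$ count the edges $e\ni v$ that meet an active edge avoiding $v$. Let $Y_v'$ count those that meet an active edge which avoids $v$ and itself meets another active edge. If $v$ stays uncovered, its degree $d(v)$ drops by between $Y_v-Y_v'$ and $Y_v$. As the codegrees are bounded,
\[
\E Y_v=d(v)\big((k-1)\sigma(1\pm\theta_i)\pm C\sigma^2\big),\qquad\E Y_v'\le C\sigma^2D_i .
\]
Both variables satisfy the hypotheses of Lemma~\ref{lem:tal} with $h=2$ and $c=O(1)$. For $Y_v'$, note that activating one edge ends the isolation of at most $k$ active edges. So each variable deviates from its mean by more than $\sigma^2D_i$ with probability $m^{-\Omega(1)}$. By Lemma~\ref{lem:LLL} we may condition on there being no such deviation. Then $Y_v\le D_i/4$ for all $v$, and we may take
\[
\theta_{i+1}=(1+C\sigma)\theta_i+C\sigma^2 .
\]
If $\sigma$ and $\theta$ are small in terms of $\xi$, this keeps $\theta_i\le1/10$ for all $i\le I$.

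Let $X$ be uncovered before round $i$. Call an edge that meets $X$ \emph{free} if it meets no active edge disjoint from $X$. Since $Y_v\le D_i/4$ for $v\in X$, at least $|X|D_i/2k$ edges are free. If a free edge is active, then by maximality some vertex of $X$ becomes covered.

Let $\mathcal E$ be the event that at least $|X|D_i/2k$ edges are free and none of them is active. Exposing first the edges disjoint from $X$, we see that $\mathcal E$ has unconditional probability at most $e^{-\sigma|X|/2k}$. It depends on $|X|\log^{O(1)}m$ variables, so its conditional probability is at most $e^{-\sigma|X|/3k}$ by Lemma~\ref{lem:LLL}. Multiplying over the rounds gives $\xi^{|X|}$.
\end{proof}

\section{Finishing the high-level proof}\label{sec:finish}

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
We may assume that $\e\le1/2$ and $\gamma\le1$. Put $\lam_1=e^{-2C_0/\gamma}$. For large $m$, Theorem~\ref{thm:core} applies to $(m^{-\gamma/2},\lam_1)$-regular arrays with between $\e m/2$ and $m$ slots in each part. Let $\xi$ be much smaller than $\lam_1\e^k$, and let $\ell=\lceil2\xi^{-k}\rceil$. Take $\theta\le\xi$ so small that Lemma~\ref{lem:nibble} applies with $\xi$ and $2\theta$.

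\smallskip\noindent\emph{Reserving slots.} Place each slot in a set $U$ independently with probability $\e$. For a slot $s$, count the tuples of $H$ through $s$ whose other slots all avoid $U$. By McDiarmid's inequality this count is $(1\pm2\theta)(1-\e)^{k-1}D$, except with probability $m^{-\Omega(1)}$. Condition on this holding for every $s$. By Lemma~\ref{lem:LLL},
\begin{equation}\label{eq:tilt}
\text{the probability of an event depending on $u$ slots grows by a factor at most }(1+o(1))^u .
\end{equation}

\smallskip\noindent\emph{The matching $M_1$.} Apply Lemma~\ref{lem:nibble} to $H-U$, viewed as a $k$-graph on the slots. All tuples are forward, so each cycle of the resulting matching has length at least $\ell$. Independently delete one uniformly random tuple from each cycle, and call the result $M_1$. Let $U'$ be the set of uncovered slots outside $U$. A given set of $u$ slots is freed by the deletions with probability at most $\ell^{-u/k}\le\xi^u$. Hence, for every set $X$ of slots,
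\begin{equation}\label{eq:Uprime}
\Prob{X\subseteq U'\mid U}\le(2\xi)^{|X|},\qquad\Prob{X\subseteq U\cup U'}\le(3\e)^{|X|}.
\end{equation}

\smallskip\noindent\emph{Regularity of the remainder.} We claim that whp the following hold.
\begin{enumerate}[(a)]
\item Each part has $(\e\pm\xi)m$ slots in $U$. For every slot $s$, the tuples through $s$ with all other slots in $U$ have weight $\e^{k-1}\pm C\xi$.
\item $|U'|\le C\xi m$. For every slot $s$, the tuples through $s$ with another slot in $U'$ have weight at most $C\xi$.
\end{enumerate}
Let $u=\lceil\log^2m\rceil$. Let $Y$ be the weight in (a), or the weight of the remaining tuples through $s$. Let $\mu\le2$ be its mean before conditioning. By McDiarmid's inequality and the codegree bound, before conditioning we have $Y\le\mu+\xi/2$ except with probability $\exp(-\Omega(m^\gamma))$. The variable $Y^u$ is a nonnegative combination of indicators of events on at most $ku$ slots. So after conditioning, \eqref{eq:tilt} gives $\E Y^u\le(1+o(1))^u(\mu+\xi/2)^u$. Markov's inequality gives $\Prob{Y>\mu+\xi}=e^{-\Omega(u)}$. The two choices of $Y$ have a fixed sum, so this controls both tails. The sizes in (a) are treated in the same way.

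The weight in (b) is at most $Y=\sum_{s'}a_{s'}\ind\{s'\in U'\}$, where the $a_{s'}$ are the codegrees at $s$. These are $O(m^{-\gamma})$ and sum to at most $2k$. By \eqref{eq:Uprime}, $\E Y^u\le(4k\xi+O(um^{-\gamma}))^u$, so $\Prob{Y>10k\xi}\le2^{-u}$. The same argument applies to $|U'|/m$. A union bound proves the claim. We condition on (a) and (b), which at most doubles probabilities.

\smallskip\noindent\emph{The matching $M_2$.} The arcs of $M_1$ split $[m]$ into $m'=(\e\pm C\xi)m$ directed paths, counting single points. Each path is of one colour. It has a free slot in part $1$ at its end, and a free slot in part $2$ at its start. Number the paths by $[m']$, give these two slots the number of their path, and number the free slots of the other parts arbitrarily.

On the tuples of free slots define $A'=(m/m')^{k-1}A$, except that $A'=0$ on monochromatic tuples. Then $A'$ vanishes on loops of the new numbering. By (a), (b) and (G1), its degrees are $1\pm C\xi\e^{-k}$. Restricting an array does not increase its norm, so (G1) and \eqref{eq:schur} give $\|A'-m'^{\,1-k}\|\le C\xi\e^{-k}$. Thus $A'$ is $(m^{-\gamma/2},\lam_1)$-regular.

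Let $M_2$ be given by Theorem~\ref{thm:core}. Then $M_1\cup M_2$ is cyclic. If $T\subseteq M_2$, then $T$ uses $k|T|$ distinct slots, all in $U\cup U'$. So for nonempty $T$,
\[
\Prob{T\subseteq M_2}\le2(3\e)^{k|T|}\big(C_0(2/\e)^{k-1}\big)^{|T|}A(T)\le(C_1\e)^{|T|}A(T).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Replace $\lam$ by $\max\{\lam,\kappa^{1/8k}\}$, which only changes the constant in the hypothesis. The hypothesis forces $n$ to be large and $\log^2(1/\kappa)\ge C\log n$, so $\kappa\le\log^{-4}n$. Take the frame $\phi$ of Lemma~\ref{lem:frame} with $\ell=\lfloor1/\lam\rfloor$.

The tuples through a slot split into $\ell^{2(k-1)}$ links, of which a fraction $1/\ell$ are monochromatic. Hence $A_\phi$ has degrees $1\pm2\lam$, and the monochromatic tuples contribute at most $C\lam$ to each degree. Delete them. By \eqref{eq:schur} and \eqref{eq:Aphi}, the resulting array is $(C\kappa,C\lam)$-regular. Theorem~\ref{thm:core} gives a cyclic matching in its support, and its image under $\phi$ is the required structure.
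\end{proof}

\section{Vertices of atypical degree}\label{sec:bad}

We prove Lemma~\ref{lem:bad}. Let $\lam$ be much smaller than $\theta$ and $1/\ell$. Fix a frame $\phi$ over $\emptyset$ from Lemma~\ref{lem:frame}, with $\kappa=n^{-\gamma}$. The \emph{count} of a link is the number of its sequences whose vertex set lies in $G_0$. Call $v$ \emph{bad} if one of its links has count outside $(1\pm\theta/2)\omega t_0$.

A count is a sum of independent variables in $[0,2]$ with mean $(1\pm3\lam)\omega t_0$. By Chernoff's inequality there is $c>0$ such that
\begin{equation}\label{eq:badprob}
\Prob{\text{some link of $v$ has count outside }(1\pm\theta/4)\omega t_0}\le n^{-c}.
\end{equation}
This remains true if we disregard any fixed family of $k$-sets of total weight $o(1)$. In particular, whp there are $o(n)$ bad vertices.

\subsection{Bad vertices are far apart}

Let $G'$ contain each $k$-set $e$ with probability $1-e^{-w(e)\log n}$, independently of everything else. Put $G^+=G_{n,R}(3\log n)\cup G'$. A $k$-set $e$ lies in $G^+$ with probability at most $4R(e)\log n$. Distances are measured in $G^+$. With $t^*$ as in Lemma~\ref{lem:degrees}, call a bad vertex \emph{tiny} if its degree in $G_{n,R}(t^*)$ is at most $K_3$.

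\begin{lemma}\label{lem:apart}
There are constants $K_1,K_2$ such that, for every constant $K_3$, the following hold whp.
\begin{enumerate}[(i)]
\item All codegrees in $G^+$ are at most $K_1$.
\item Every vertex has at most $K_2$ bad vertices within distance $4$.
\item No tiny vertex has another bad vertex within distance $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A pair has codegree at least $K_1$ with probability at most $(4n^{-\gamma}\log n)^{K_1}$. So (i) holds with $K_1=\lceil3/\gamma\rceil$.

Let $K_2=\lceil2/c\rceil$. Suppose that (i) holds and (ii) fails at $v$. Then some connected family $\mathcal S\subseteq G^+$ of at most $4K_2$ edges contains $v$ and $K_2$ bad vertices $u_1,\dots,u_{K_2}$. Disregard $\mathcal S$ and all $k$-sets containing two of the $u_i$. These have total weight $o(1)$, and by (i) each count changes by $O(1)$. So the event in \eqref{eq:badprob} occurs at every $u_i$. For fixed $\mathcal S$ and $u_i$, these events depend on disjoint families of $k$-sets, all disjoint from $\mathcal S$. The expected number of choices of $v$, $\mathcal S$ and the $u_i$ with $\mathcal S\subseteq G^+$ is $n\log^{O(1)}n$. The failure probability is therefore at most $n^{1-cK_2}\log^{O(1)}n=o(1)$.

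For (iii), argue in the same way with a path of at most two edges from a tiny vertex $v$ to another bad vertex. The disregarded $k$-sets have total rate $O(n^{-\gamma})$. So the remaining degree of $v$ at time $t^*$ is at most $K_3$ with probability at most $e^{-t^*d_R(v)}\log^{O(1)}n$. The failure probability is at most
\[
n^{-c}\log^{O(1)}n\sum_ve^{-t^*d_R(v)}=o(1).\qedhere
\]
\end{proof}

\subsection{Covering the bad vertices}

Assume the conclusions of Lemmas~\ref{lem:degrees}(ii) and~\ref{lem:apart}, with $K_3=(k+1)K_1K_2+r$. We build $Q_1,\dots,Q_r$ in turn. The family $Q_i$ has one edge $e_v$ for each bad vertex $v$, and $v$ is the only bad vertex in $e_v$.

If $v$ is tiny, let $e_v$ be the $i$th edge to arrive at $v$. It is present at time $\tau_r$. By Lemma~\ref{lem:apart}(iii), it contains no other bad vertex and meets no other edge of $Q_i$. For every other bad vertex $v$, choose $e_v$ greedily from $G_{n,R}(t^*)$. At most $K_1K_2$ edges at $v$ contain another bad vertex, at most $kK_1K_2$ meet an edge already placed in $Q_i$, and fewer than $r$ were used earlier. So a choice exists. This proves part (i) of Lemma~\ref{lem:bad}.

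Fix $i$. We obtain $\phi_i$ from $\phi$ by local changes. The frame $\phi$ has $k'\ell^2$ distinct cells. Extend the edges $e_v$ to disjoint \emph{patches} $X_v\supseteq e_v$. Each patch is to have exactly $k$ vertices in every cell, contain no bad vertex other than $v$, and lie within distance $2$ of $v$. This can be done greedily. Indeed, a vertex $u\in e_v\setminus\{v\}$ is not bad, so it has $\Omega(\log n)$ neighbours in $G_0$ in every cell. By Lemma~\ref{lem:apart}(ii), only $O(1)$ of them are bad or lie in another patch or another edge of $Q_i$.

Vertices outside the patches keep their cells. In the matching case, discard $e_v$ and distribute the other $k'(k\ell^2-1)$ vertices of $X_v$ among the cells. Give $k$ vertices to each cell, except that the cells of one fixed type receive $k-1$. In the cycle case do the same, but treat $e_v$ as a single element and put it in a cell of parts $1$ and $2$. Its two slots are mapped to two vertices of $e_v\setminus\{v\}$, which exist because $k\ge3$. Here too there are $k'(k\ell^2-1)$ elements to distribute. In both cases the cells of any one type have equal sizes, so they can be indexed to give a frame $\phi_i$ over $Q_i$ that avoids the bad vertices. All these choices use only $\mathcal F$. This proves part (ii).

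Let $X$ be the union of the patches, and take $X=\emptyset$ if the greedy procedure fails. By Lemma~\ref{lem:apart}, whp every vertex $u$ lies in only $O(1)$ edges of $G^+$ that meet $X\setminus\{u\}$. It follows that whp, for every $u$, the $k$-sets through $u$ that meet $X\setminus\{u\}$ have $w$-weight at most $\lam$. For $X$ is independent of $G'$, and if some $u$ violated this, then with conditional probability $1-o(1)$ it would lie in $\Omega(\log n)$ such edges of $G'$.

Consider a slot of $\phi_i$, mapped to a vertex $u$. Apart from the tuples that meet $X\setminus\{u\}$, the tuples through this slot are those of $\ell^{2(k-1)}$ links of $u$ in $\phi$. A fraction $1/\ell$ of these links are monochromatic, and $\ell^{2(k-2)}$ of them are forward. Also $m=(1-o(1))n/k'$. Hence $A_{\phi_i}$ has degrees $1\pm C\lam$, and monochromatic tuples contribute at most $1/\ell+C\lam$ to each. Together with \eqref{eq:Aphi} and the codegree bound for $w$, this gives (G1).

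Since $u$ is not bad, the degree of the slot in $H_{\phi_i}$ is $(1\pm\theta/2)\ell^{2(k-2)}\omega t_0\pm O(1)$. With Lemma~\ref{lem:apart}(i), this gives (G2). Finally, deleting a $k$-graph of bounded degree changes the degrees of $H_{\phi_i}$ by $O(1)$. It changes the degrees and the norm of $A_{\phi_i}$ by $O(n^{-\gamma})$. This proves part (iii). \qed

\section{Proofs for Section~\ref{sec:prelim}}\label{sec:proofs}

\subsection{Degrees}

\begin{proof}[Proof of Lemma~\ref{lem:degrees}]
We have $1/2\le d_R(v)\le b$, which gives the bounds on $t^*$. A vertex has degree below $r$ at time $3\log n$ with probability at most $n^{-3/2}\log^{O(1)}n$. So $\tau_r\le3\log n$ whp.

Suppose that $0<g<\infty$. Then $t=\Theta(\log n)$, and $\max_ve^{-td_R(v)}\to0$. By the codegree bound, any $j=O(1)$ distinct vertices $v_i$ are all isolated at time $t$ with probability $(1+o(1))\prod_ie^{-td_R(v_i)}$. The factorial moments of the number of isolated vertices therefore tend to $g^j$, and this number is asymptotically Poisson. The cases $g=0$ and $g=\infty$ follow by monotonicity in $t$. The case $g=\infty$ also gives $t^*<\tau_1$ whp.
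\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exact}]
Let $d(s)$ be the degree of a slot $s$. For a real function $g$ on the slots, put $g(e)=\sum_{s\in e}g(s)$ and $I=\sum_eA(e)|g(e)|$. By the separating hyperplane theorem, it suffices to prove that $\sum_sg(s)(1-d(s))\le C\lam I$ for every $g$. Neither side changes if we add to $g$ a constant on each part, provided the $k$ constants sum to zero. So we may assume that the parts have a common median $\mu$, and it suffices to show that $\|g\|_1\le CI$.

Fix a small $\nu=\nu(k)$. Let $S_t=\{s:|g(s)|>t\}$, and let $t_1\ge0$ be least with $|S_{t_1}|\le\nu m$. For a set $S$ of at most $\nu m$ slots, the tuples using two slots of $S$ have weight at most $k^2(\lam+\nu)|S|$. A tuple with one slot in $S_t$ and no other slot in $S_{t/2k}$ has $|g(e)|\ge t/2$. For $t\ge2kt_1$, such tuples have weight at least $|S_t|/2-k^3(\lam+\nu)|S_{t/2k}|$. Integrating over $t\ge2kt_1$ gives
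\[
2I\ge\tfrac12\big(\|g\|_1-2k^2t_1m\big)-2k^4(\lam+\nu)\|g\|_1 .
\]
Hence $\|g\|_1\le8I+4k^2t_1m$.

Suppose that $t_1>0$. More than $\nu m$ slots have $|g|\ge t_1$. Changing the sign of $g$ if necessary, some part has at least $\nu m/2k$ slots with $g\ge t_1$. If $\mu\ge-t_1/2k$, take these slots, and in every other part take the slots with $g\ge\mu$. Otherwise, take the slots with $g\le\mu$ in every part. In either case $|g(e)|\ge t_1/2$ on the product of the chosen sets. This product has weight at least $(2^{-k}\nu/2k-\lam)m$. So $t_1m\le CI$ for small $\lam$.
\end{proof}

\subsection{Pseudorandomness}

\begin{proof}[Proof of Lemma~\ref{lem:frame}]
Fix types of almost equal sizes. Assign the $n$ vertices to the $n$ positions of the frame by a uniformly random bijection. A link of $v$ has expected weight $d_w(v)\omega(1+O(\ell^2/n))=(1\pm3\lam/2)\omega$.

Put $a_u=d_w(u,v)$ for $u\ne v$, and $a_v=0$. Swapping the positions of $u$ and $u'$ changes the weight of the link by at most $2(a_u+a_{u'})$. Expose the positions of the vertices in order of decreasing $a_u$. The martingale difference at $u$ is then at most $4a_u$, and $\sum_ua_u^2\le2k\kappa$. Since $\lam\omega\ge\lam^{2k}/C$, Azuma's inequality bounds the probability of a deviation $\lam\omega/2$ by
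\[
2\exp\{-\lam^{4k}/C\kappa\}\le2\exp\{-(\log n)^2/C\}.
\]
There are at most $n^2$ links, so some bijection works.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:criterion}]
Let $\|f_1\|_2=\|f_2\|_2=1$, and $\|f_j\|_\infty\le1$ for $j\ge3$. For $i=1,2$, let $f_i'$ be the restriction of $f_i$ to the points where $|f_i|>\xi^{-1/3}n^{-1/2}$. Then $\|f_i'\|_1\le\xi^{1/3}\sqrt n$. Split $f_i=f_i'+(f_i-f_i')$. A term involving $f_1'$ contributes at most $|f_1'|^{\mathsf T}(P+J/n)|f_2|\le\xi+2\xi^{1/3}$ to the deviation, and likewise for $f_2'$. In the remaining term all functions are bounded. By multilinearity and the hypothesis on sets, it contributes at most $2^k\xi n\cdot\xi^{-2/3}/n$.
\end{proof}

\subsection{Spread measures}

\begin{proof}[Proof of Lemma~\ref{lem:FKNP}]
Suppose first that all $q_e$ equal some $p$. Then \cite[Theorem 1.6]{FKNP}, in the binomial form derived in Section~2 of that paper, shows that selection probability $Kp\log n$ suffices, for an absolute constant $K$.

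In general, discard the elements with $q_e=0$. Take $p\le\min_eq_e$ with $Kp\log n\le1/2$. Replace each $e$ by $\lceil q_e/p\rceil$ copies, and lift $M$ by independently choosing a uniformly random copy of each of its elements. The lift contains any given set $T$ of copies with probability at most $p^{|T|}$, so the first case applies. If copies are selected with probability $Kp\log n$, then some copy of $e$ is selected with probability at most $1-\exp(-4Kq_e\log n)$. Take $K_0=4K$.
\end{proof}

\end{document}
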